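# Modified KdV hierarchy: Lax pair representation and Hamiltonians as sums of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a skew-symmetric Lax pair and a closed-form Lagrangian for every equation of the real and complex modified KdV (mKdV) hierarchies. In this form the $n$-th energy is a sum of $n+1$ squares. We then determine when such a representation exists for the multicomponent equations. For the $N$-component mKdV equation, all nonnegative energies of order at most $2n$ are sums of squares if and only if $N\le2$ or $n\le2$. For $r\times s$ matrices the condition is $\min(r,s)=1$ or $n\le2$. For odd $n$, the $n$-th energy of the $N$-component equation is a sum of squares exactly when $(N-2)(2n-3)\le4$.

## 1. Introduction

In 1968 Lax [1] placed the Korteweg–de Vries equation in an infinite family of flows that preserve the spectrum of a Schrödinger operator. These flows are Hamiltonian [2], and indeed bi-Hamiltonian [3]. The Miura transformation [4] relates them to the hierarchy of the mKdV equation
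$$v_t=v_{3x}-6v^2v_x. \tag{1}$$
Its complex version (cmKdV)
$$v_t=v_{3x}-6|v|^2v_x \tag{2}$$
belongs to the AKNS hierarchy [5].

Choudhuri, Talukdar and Das [6] computed Lax operators, Lagrangians and Hamiltonians for the first four nonlinear flows of the hierarchy of (1), and gave a Lagrangian for (2). Their expressions grow rapidly, and their Lax equation yields the flow only after a factor $\partial_x+2v$ is removed. Recursions that generate the flows and Hamiltonians at every order are standard [5,7]. Trace formulas [7] also show that the energies $H_n$ are nonnegative, but the usual densities hide this. For example,
$$H_3=\int\left(v_{3x}^2+14v^2v_{2x}^2-7v_x^4+70v^4v_x^2+5v^8\right)dx .$$

Two recent papers found Hilbert space structure behind such positivity. Suragan [8] used the sequence of powers of a Schur function to prove the nonlinear Hausdorff–Young inequality. Klaus [9] used powers of the Weyl function at three spectral points to build a nonlocal, nonnegative conserved density for the nonlinear Schrödinger equation. The operator $D$ below is his, up to normalization, and so is the scalar case of identity (17). Our scalar formula (13) is the local, all-order counterpart of his density.

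We construct the Lax partner of $D$ for every flow. Our main concern is then whether positivity of an energy can always be displayed by squares. We study this for the vector equation
$$u_t=u_{3x}-6|u|^2u_x,\qquad u\in\mathbb R^N, \tag{3}$$
and for the matrix mKdV equation [10]. The cases $N=1,2$ of (3) are (1) and (2). We show that they are the only cases in which the answer is yes at all orders. The classification resembles Hilbert's theorem on nonnegative forms [11]. Squares combined with integration by parts are a standard means of certifying integral inequalities [12], but we know of no earlier classification of this kind for an integrable hierarchy.

In §2 we derive the Lax pairs, Lagrangians and bi-Hamiltonian structure of the scalar hierarchies. In §3 we state and prove the classification. In §4 we summarize and list what remains open.

Fields are Schwartz functions of $x$. We write $F\simeq G$ if $F-G$ is the $x$-derivative of a differential polynomial. A functional is a *sum of squares* if its density is $\simeq\sum_jF_j^2$, where the $F_j$ are finitely many real polynomials in the real components of the field and their derivatives.

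## 2. mKdV and cmKdV hierarchies

Let $\Gamma=\sum_{j\ge0}\Gamma_jz^{-j-1}$ be the formal solution of
$$z\Gamma=v+\Gamma_x-\bar v\,\Gamma^2, \tag{4}$$
and let $\tilde\Gamma=\sum_j\bar\Gamma_j(-z)^{-j-1}$. Define
$$P=\frac{\Gamma}{1-\Gamma\tilde\Gamma},\qquad R=\frac{\tilde\Gamma}{1-\Gamma\tilde\Gamma},\qquad \Theta=\frac{1+\Gamma\tilde\Gamma}{1-\Gamma\tilde\Gamma}.$$
Denote their coefficients of $z^{-j-1}$ by $P_j,R_j,\Theta_j$. Conjugating the coefficients and reversing $z$ exchanges $\Gamma$ and $\tilde\Gamma$, so
$$R_j=(-1)^{j+1}\bar P_j,\qquad \bar\Theta_j=(-1)^{j+1}\Theta_j. \tag{5}$$
From (4) we get $(\Gamma\tilde\Gamma)_x=-(1-\Gamma\tilde\Gamma)(\bar v\Gamma+v\tilde\Gamma)$, and hence the AKNS recursion
$$P_x=zP-v\Theta,\qquad R_x=-zR-\bar v\Theta,\qquad \Theta_x=-2(\bar vP+vR). \tag{6}$$
The $m$-th flow is
$$v_t=\kappa P_m,\qquad \bar v_t=\kappa R_m, \tag{7}$$
with $\kappa=1$ for odd $m$ and $\kappa=i$ for even $m$. The odd flows form the cmKdV hierarchy, and $m=3$ gives (2).

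### (a) Lax pair representation

We work with finitely supported sequences $\psi=(\psi^1,\psi^2,\dots)$ of functions of $x$, with pointwise product $(\psi,\chi)=\sum_k\psi^k\bar\chi^k$. On the standard basis put $Ke_k=ke_k$ and $Ee_k=e_{k+1}$. Set
$$D=K^{-1}\partial_x+vE-\bar vE^*,\qquad \varphi=ve_1 .$$
The operator $D$ is skew-symmetric on $L^2(\mathbb R;\ell^2)$. Multiplying (4) by $\Gamma^{k-1}$ shows that $\Phi=(\Gamma,\Gamma^2,\dots)$ satisfies $(z-D)\Phi=\varphi$. Therefore
$$\Phi=\sum_{j\ge0}D^j\varphi\;z^{-j-1}. \tag{8}$$

**Theorem 1.** *For $m\ge1$ let*
$$B_m=KD^m+\sum_{j=0}^{m-1}K(\Theta_j-P_jE-R_jE^*)D^{m-1-j}.$$
*Then $\kappa B_m$ is skew-symmetric, and*
$$[B_m,D]=P_mE-R_mE^*,\qquad B_m\varphi=P_me_1 . \tag{9}$$
*Thus (7) is equivalent to $D_t=[\kappa B_m,D]$, and also to $\varphi_t=\kappa B_m\varphi$.*

*Proof.* Put $U=K(D-z)$ and $V=K(\Theta-PE-RE^*)$. We have
$$[K,KE]=KE,\qquad [K,KE^*]=-KE^*,\qquad [KE,KE^*]=-2K,$$
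so (6) says that $[U,V]=0$.

Write the polynomial part of $z^mV$ as $V_+=\sum_{l=0}^mKb_lz^l$. Then $B_m=\sum_lKb_lD^l$. The commutator $[V_+,U]=[U,z^mV-V_+]$ is a polynomial in $z$, so it equals the constant term of the right side, namely $K(P_mE-R_mE^*)$. Comparing powers of $z$, with $b_l=0$ outside $0\le l\le m$, gives
$$b_lKD-b_{l-1}K-DKb_l+Kb_{l-1}=\delta_{l0}(P_mE-R_mE^*). \tag{10}$$
Multiply on the right by $D^l$ and sum over $l$. The first two terms cancel, and the first identity in (9) follows.

For $l\ge1$, (10) reads $Kb_{l-1}-DKb_l=b_{l-1}K-b_lKD$. Multiply by $D^a$ on the left and $D^c$ on the right, where $l=a+c+1$, and sum over $a,c\ge0$. Both sides telescope, giving $B_m=\sum_lD^lb_lK$. By (5), $b_l^*=(-1)^{m-l}b_l$. Hence $B_m^*=(-1)^mB_m$.

Finally, $\Theta\Gamma-P-R\Gamma^2=0$ gives $V\Phi=Pe_1$. By (8), the coefficient of $z^{-1}$ in $z^mV\Phi$ is $B_m\varphi$. This proves the second identity. ∎

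### (b) Lagrangians and bi-Hamiltonian structure

By (8), the usual conserved integrals are the moments
$$I_m=\int\bar v\,\Gamma_m\,dx=\int(D^m\varphi,\varphi)\,dx .$$
The Benjamin–Ono Hamiltonians have an analogous description [13].

To find the gradients, vary (4):
$$\delta\Gamma_x=(z+2\bar v\Gamma)\,\delta\Gamma-\delta v+\Gamma^2\delta\bar v.$$
Since $\Theta=1+2\Gamma R$, (6) gives $R_x=-(z+2\bar v\Gamma)R-\bar v$. Thus $(R\,\delta\Gamma)_x=-\bar v\,\delta\Gamma-R\,\delta v+R\Gamma^2\delta\bar v$. Using $\Gamma+R\Gamma^2=P$ we obtain
$$\frac{\delta I_m}{\delta\bar v}=P_m,\qquad \frac{\delta I_m}{\delta v}=-R_m. \tag{11}$$
It follows that (7) is the Euler–Lagrange system of
$$\mathcal L_m=\tfrac12(\bar vv_t-v\bar v_t)-\kappa\,(D^m\varphi,\varphi). \tag{12}$$
For $m=3$ this agrees with the cmKdV Lagrangian of [6] up to a total derivative.

The energies are $H_n=(-1)^nI_{2n}$. Skew-symmetry of $D$ gives
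$$H_n=\int|D^n\varphi|^2dx. \tag{13}$$
The sequence $D^n\varphi$ has $n+1$ nonzero entries. For real $v$,
$$D\varphi=(v_x,\ v^2),\qquad D^2\varphi=(v_{2x}-v^3,\ 2vv_x,\ v^3),$$
$$D^3\varphi=(v_{3x}-5v^2v_x,\ \ 2vv_{2x}+v_x^2-2v^4,\ \ 3v^2v_x,\ \ v^4).$$

For real $v$, (5) gives $\Theta_{2n}=0$ and $R_j=(-1)^{j+1}P_j$. Put $\mathcal H_n=\frac12(-1)^nH_n$. By (11), $\delta\mathcal H_n/\delta v=P_{2n}$, and (6) becomes the bi-Hamiltonian form
$$v_t=P_{2n+1}=\partial_x\frac{\delta\mathcal H_n}{\delta v}=\left(\partial_x^2-4v^2-4v_x\partial_x^{-1}v\right)\partial_x\frac{\delta\mathcal H_{n-1}}{\delta v}.$$
With $v=-w_x$, the Lagrangian of this flow is
$$\tfrac12w_tw_x-\tfrac12(-1)^n|D^n\varphi|^2. \tag{14}$$
This extends the list in [6] to all $n$.

## 3. Vector and matrix mKdV equations

For a complex $r\times s$ matrix $v$, replace (4) by
$$z\Gamma=v+\Gamma_x-\Gamma v^*\Gamma. \tag{15}$$
The integrals $I_m=\int\operatorname{tr}v^*\Gamma_m\,dx$ are conserved by $v_t=v_{3x}-3vv^*v_x-3v_xv^*v$ [10]. For a real polynomial $f(\xi)=\sum f_m\xi^m$ define the energy
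$$H[f]=\sum_mf_m(-i)^mI_m .$$
Its *order* is $\deg f$, and $H_n=H[\xi^{2n}]$.

Equation (3) is the reduction $v=\sum_iu^i\gamma_i$, where the $\gamma_i$ are $\nu\times\nu$ matrices with $\gamma_i^*\gamma_j+\gamma_j^*\gamma_i=2\delta_{ij}$ (compare [10]). Such matrices exist for every $N$. One can take $\nu=1$ for $N\le2$, and $\nu=2$ (quaternions) for $N\le4$. Identifying vectors with their matrices, we have $\operatorname{Re}\operatorname{tr}a^*b=\nu\,a\cdot b$ and
$$ab^*c+cb^*a=2(a\cdot b)c+2(b\cdot c)a-2(a\cdot c)b. \tag{16}$$
Hence the $\Gamma_j$ are again real vectors, independent of the choice of the $\gamma_i$. In the vector case we take $f$ even and divide $H[f]$ by $\nu$.

**Theorem 2.** *Fix $n\ge0$. Every nonnegative energy of order at most $2n$ is a sum of squares if and only if*

- *$n\le2$ or $N\le2$, for the vector equation;*
- *$n\le2$ or $\min(r,s)=1$, for the matrix equation.*

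*In every other case $H_3-2H_2+H_1$ is nonnegative and is not a sum of squares.*

**Theorem 3.** *Let $n$ be odd. For the vector equation, $H_n$ is a sum of squares if and only if $(N-2)(2n-3)\le4$. For matrices with $\min(r,s)\ge2$, it is a sum of squares only for $n=1$.*

### (a) Nonnegative energies and their squares

Let $\Gamma^\dagger=\sum_j\Gamma_j^*\zeta^{-j-1}$ and $Q=\Gamma^\dagger\Gamma$. Equation (15) and its adjoint give
$$(z+\zeta)Q=Q_x+(1-Q)v^*\Gamma+\Gamma^\dagger v(1-Q).$$
Multiply by $(1-Q)^{-1}$ and take the trace:
$$(z+\zeta)\sum_{k\ge1}\operatorname{tr}Q^k=\operatorname{tr}v^*\Gamma+\operatorname{tr}\Gamma^\dagger v+\partial_x\sum_{k\ge1}\frac{\operatorname{tr}Q^k}{k}. \tag{17}$$
Let $\rho_{ij}$ be the coefficient of $z^{-i-1}\zeta^{-j-1}$ in $\sum_k\operatorname{tr}Q^k$. Then $\bar\rho_{ij}=\rho_{ji}$, and (17) gives
$$\rho_{i0}=\operatorname{tr}v^*\Gamma_i,\qquad \rho_{i+1,j}\simeq-\rho_{i,j+1}.$$
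Thus $\int\rho_{ij}\,dx=(-1)^jI_{i+j}$. It follows that $H[f]$ is real. It also follows that, for any polynomial $p(z)=\sum p_jz^j$,
$$\rho[p]=\sum_{i,j}p_i\bar p_j\rho_{ij}\quad\text{is a density of }H[f],\qquad f(\xi)=|p(i\xi)|^2. \tag{18}$$
Only the terms with $k\le\deg p+1$ contribute.

The next lemma is the usual trace formula argument (see [7], and [14] for matrix potentials).

**Lemma 1.** *$H[f]\ge0$ for all fields if and only if $f\ge0$ on $\mathbb R$.*

*Proof.* The quadratic part of $H[f]$ is a positive multiple of $\int f|\hat v|^2d\xi$. Taking small fields gives necessity.

For sufficiency we may assume that $v$ has compact support. For $\operatorname{Re}z>0$ solve
$$X_x=-v^*Y,\qquad Y_x=zY-vX,$$
with $X=1$ and $Y=0$ to the right of the support. Since $(X^*X-Y^*Y)_x=-2(\operatorname{Re}z)Y^*Y$, we have $X^*X\ge1+Y^*Y$. So $G=YX^{-1}$ is a contraction, and it solves (15). The function $\alpha(z)=\int\operatorname{tr}v^*G\,dx$ is holomorphic and satisfies $e^\alpha=\det X(-\infty)$. Hence $\operatorname{Re}\alpha\ge0$.

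Let $\Gamma'$ be the sum of the first $M$ terms of $\Gamma$, and let $\Delta=G-\Gamma'$. For real $z\to+\infty$,
$$\Delta_x=z\Delta+\Delta v^*G+\Gamma'v^*\Delta+O(z^{-M}),$$
and $\Delta=0$ to the right of the support. Integrating from the right gives $\sup|\Delta|=O(z^{-M-1})$. Thus $\alpha\sim\sum_mI_mz^{-m-1}$.

We now use the Hamburger–Nevanlinna theorem [15, Theorem 3.2.1], rotated to the right half-plane. It states that if $\alpha$ is holomorphic there, $\operatorname{Re}\alpha\ge0$, and $\alpha\sim\sum i^ms_mz^{-m-1}$ as $z\to+\infty$ with real $s_m$, then the $s_m$ are the moments of a positive measure. So $H[f]$ is the integral of $f$ against a positive measure. ∎

Every nonnegative $f$ has the form $|p(i\xi)|^2$. If $s=1$, then $Q$ is a scalar. If $r=1$, then $\operatorname{tr}Q^k=(\Gamma\Gamma^\dagger)^k$. In both cases (18) becomes
$$\rho[p]=\sum_{k=1}^{\deg p+1}\left\|\operatorname{res}_z\,p(z)\Gamma^{\otimes k}\right\|^2, \tag{19}$$
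where $\operatorname{res}_z$ is the coefficient of $z^{-1}$. This includes the vector equations with $N\le2$.

For arbitrary $r,s$ and $\deg p\le2$, put $y=p_2v_x+\frac12p_1v$. The terms $k=1,2,3$ of (18) give, in Hilbert–Schmidt norms,
$$\rho[p]=\Big\|\sum_jp_j\Gamma_j\Big\|^2+2\|v^*y\|^2+2\|yv^*\|^2+|p_2|^2\|vv^*v\|^2. \tag{20}$$
Lemma 1, (19) and (20) prove the "if" statements of Theorem 2.

### (b) An obstruction

From now on we work with the vector equation. Write $u_a=\partial_x^au$ and $g_{ab}=u_a\cdot u_b$, and give $u_a$ the weight $a+1$. For real $p$, (16) evaluates the term $k=2$ of (18):
$$\rho[p]=\Big|\sum_jp_j\Gamma_j\Big|^2+2\|S\|^2-(\operatorname{tr}S)^2+(\text{terms of degree}\ge6), \tag{21}$$
where $S=\sum_{a,c}p_{a+c+1}\Gamma_a\otimes\Gamma_c$. The quadratic part of $S$ is
$$T=\sum_{a,c}p_{a+c+1}\,u_a\otimes u_c.$$

We separate $\rho[p]$ from the squares by a linear functional, as is customary for ordinary polynomials [16].

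**Lemma 2.** *Let $p$ be real of degree $n$, with all its zeros on the imaginary axis. Suppose a linear functional $\ell$ on quartic differential polynomials has these properties:*

*(i) $\ell$ vanishes on total derivatives and on multiples of the components of $p(\partial_x)u$;*

*(ii) $\ell(F^2)\ge0$ for every quadratic $F$ of weight at most $n+1$;*

*(iii) $\ell\big(2\|T\|^2-(\operatorname{tr}T)^2\big)<0$.*

*Then $H[f]$, with $f=|p(i\xi)|^2$, is not a sum of squares.*

*Proof.* Suppose $\rho[p]\simeq\sum F_j^2$. If the largest weight in the $F_j$ exceeded $n+1$, the squares of their top parts would add up to a total derivative. Integrating would show that these parts vanish for every compactly supported $u$, and hence identically. So all weights are at most $n+1$.

Let $F_j^{(k)}$ be the part of degree $k$. Total derivatives have no constant term, so $F_j^{(0)}=0$. Write $F_j^{(1)}=\sum_l\pi_{jl}(\partial_x)u^l$. The quadratic terms and Plancherel's theorem give $\sum_j|\pi_{jl}(i\xi)|^2=|p(i\xi)|^2$ for each $l$. Each $\pi_{jl}$ is therefore divisible by $p$ and of degree at most $n$, so it is a constant multiple of $p$.

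Now apply $\ell$ to the quartic terms. By (i), it kills $F_j^{(1)}F_j^{(3)}$ and the quartic part of the first term in (21). What remains is
$$\ell\big(2\|T\|^2-(\operatorname{tr}T)^2\big)=\sum_j\ell\big((F_j^{(2)})^2\big),$$
which contradicts (ii) and (iii). ∎

### (c) Completion of the proof of Theorem 2

Take $N=3$ and $p=z^3+z$. Then $f=\xi^2(\xi^2-1)^2$ and $H[f]=H_3-2H_2+H_1$, which is nonnegative by Lemma 1.

Given a quartic differential polynomial, substitute
$$u=A+\beta e^{ix}+\bar\beta e^{-ix},\qquad A\in\mathbb R^3,\ \beta\in\mathbb C^3,$$
and average over $x$ and over $O(3)$. The result is a unique linear combination of
$$|A|^4,\qquad |A|^2|\beta|^2,\qquad |A\cdot\beta|^2,\qquad |\beta|^4,\qquad |\beta\cdot\beta|^2,$$
where the dot product is bilinear. Define $\ell$ by assigning to these the values $7,\ 2,\ -2,\ 1,\ 3$. Property (i) holds because $u$ is periodic and $p(\partial_x)u=0$.

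Under the substitution,
$$g_{00}=|A|^2+2|\beta|^2+2\operatorname{Re}(2A\cdot\beta\,e^{ix}+\beta\cdot\beta\,e^{2ix}),$$
$$g_{02}=-2|\beta|^2-2\operatorname{Re}(A\cdot\beta\,e^{ix}+\beta\cdot\beta\,e^{2ix}),$$
$$g_{11}=2|\beta|^2-2\operatorname{Re}(\beta\cdot\beta\,e^{2ix}),\qquad g_{22}=4|\beta|^2-g_{11}.$$
Also $g_{01}=\frac12\partial_xg_{00}$ and $g_{12}=\frac12\partial_xg_{11}$. We obtain the following values.

| monomial | $g_{00}^2$ | $g_{00}g_{11}$ | $g_{00}g_{02}$ | $g_{11}^2$ | $g_{11}g_{02}$ | $g_{02}^2$ | $g_{01}^2$ | $g_{01}g_{12}$ | $g_{00}g_{22}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\ell$ | 9 | 2 | −6 | 10 | 2 | 6 | 2 | −6 | 14 |

The quadratics of weight at most 4 are spanned by the entries of $u\otimes u$, $u_1\otimes u_1$, $u\otimes u_2$ and $u\otimes u_1$. The first three are even under $x\to-x$, and the last is odd. The functional $\ell$ is invariant under this reflection and under $O(3)$. By Schur's lemma, it suffices to check (ii) separately for each parity on the scalar, traceless symmetric and antisymmetric parts.

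Let $\odot$ denote the symmetrized product, $a\odot b=\frac12(a\otimes b+b\otimes a)$. Consider the even symmetric tensors $u\otimes u$, $u_1\otimes u_1$, $u\odot u_2$. The Gram matrices under $\ell$ of their traces and of the tensors themselves are
$$M_1=\begin{pmatrix}9&2&-6\\2&10&2\\-6&2&6\end{pmatrix},\qquad M_2=\begin{pmatrix}9&2&-6\\2&10&-6\\-6&-6&10\end{pmatrix}.$$
Their traceless parts have Gram matrix
$$M_2-\tfrac13M_1=\tfrac23\begin{pmatrix}9&2&-6\\2&10&-10\\-6&-10&12\end{pmatrix}.$$
The leading minors of $M_1$ are $9,86,72$, and those of the last integer matrix are $9,86,12$. Both are positive definite.

The other four blocks have size one:

- even antisymmetric: $\ell(g_{00}g_{22}-g_{02}^2)=8$;
- odd scalar: $\ell(g_{01}^2)=2$;
- odd traceless symmetric: $\ell(\frac12g_{00}g_{11}+\frac16g_{01}^2)=\frac43$;
- odd antisymmetric: $\ell(g_{00}g_{11}-g_{01}^2)=0$.

This proves (ii).

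Finally, $T=u\otimes u+u_1\otimes u_1+2u\odot u_2$. Evaluating $M_2$ and $M_1$ on $(1,1,2)$ gives $\ell(\|T\|^2)=15$ and $\ell((\operatorname{tr}T)^2)=31$. The value in (iii) is $-1$, so Lemma 2 applies.

A sum of squares remains one when the field is restricted to a linear subspace. The case $N=3$ is such a restriction of every $N\ge3$, and of all matrices with $\min(r,s)\ge2$. Theorem 2 follows. ∎

### (d) Proof of Theorem 3

Suppose first that $n$ is odd and $(N-2)(2n-3)>4$. Take $p=z^n$. For $a,b\ge0$ let $\omega_{ab}=(-1)^a$ if $a+b=n-1$, and $\omega_{ab}=0$ otherwise. Then $\omega$ is symmetric and $\omega_{a+1,b}+\omega_{a,b+1}=0$. For a parameter $\theta\in[-1,0]$ put
$$\tau_{ab|cd}=\theta\,\omega_{ab}\omega_{cd}+\omega_{ac}\omega_{bd}+\omega_{ad}\omega_{bc},$$
$$\ell(u_a^iu_b^ju_c^ku_d^l)=\delta_{ij}\delta_{kl}\tau_{ab|cd}+\delta_{ik}\delta_{jl}\tau_{ac|bd}+\delta_{il}\delta_{jk}\tau_{ad|bc}.$$
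This is symmetric in the four factors, so it defines a functional. Each product of two $\omega$'s annihilates total derivatives, and vanishes if an index equals $n$. So (i) holds.

Contracting indices gives
$$\ell(g_{ab}g_{cd})=\lambda\,\omega_{ab}\omega_{cd}+\mu(\omega_{ac}\omega_{bd}+\omega_{ad}\omega_{bc}),$$
where $\lambda=N^2\theta+2N$ and $\mu=N^2+N(1+\theta)>0$. Summing over $a+c=b+d=n-1$, we find
$$\ell(\|T\|^2)=n\lambda+(n+1)\mu,\qquad \ell\big((\operatorname{tr}T)^2\big)=\lambda+2n\mu.$$
The value in (iii) is therefore
$$(2n-1)\lambda+2\mu. \tag{22}$$

Since $\ell$ is supported in weight $2n+2$, in (ii) we need only consider
$$F=\sum_{a=0}^{n-1}u_a\cdot C_au_{n-1-a},\qquad C_{n-1-a}=C_a^{\mathsf T}.$$
Put $t_a=\operatorname{tr}C_a$ and $Z=\sum_a(-1)^aC_a$. Let $C_a^\pm$ be the symmetric and antisymmetric parts of $C_a$. Substitution gives
$$\ell(F^2)=\theta(\operatorname{tr}Z)^2+2\|Z\|^2+2\sum_a\left[t_a^2+(1+\theta)\|C_a^+\|^2+(1-\theta)\|C_a^-\|^2\right].$$
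Using $\|C\|^2\ge(\operatorname{tr}C)^2/N$ for $Z$ and for each $C_a^+$, we get
$$N^2\ell(F^2)\ge\lambda(\operatorname{tr}Z)^2+2\mu\sum_at_a^2.$$
Since $(\operatorname{tr}Z)^2\le n\sum_at_a^2$, property (ii) holds whenever $\lambda/\mu\ge-2/n$.

As $\theta$ runs from $-1$ to $0$, the ratio $\lambda/\mu$ moves continuously from $-(N-2)/N$ to a positive value. Our hypothesis is equivalent to $(N-2)/N>2/(2n-1)$, and it forces $n\ge3$. We can therefore choose $\theta$ with
$$-\frac2n\le\frac\lambda\mu<-\frac2{2n-1}.$$
Then (ii) holds and (22) is negative, so $H_n$ is not a sum of squares. Restricting to $N=4$ gives the same conclusion for matrices with $\min(r,s)\ge2$ and odd $n\ge3$.

Conversely, $(N-2)(2n-3)\le4$ means that $N\le2$, or $n=1$, or $N=n=3$. The first two cases, and $n=1$ for matrices, are covered by (19) and (20). For the last case, (15) and (16) give
$$\Gamma_2=u_2-g_{00}u,\qquad \Gamma_3=u_3-3g_{00}u_1-2g_{01}u.$$
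With $S=2u\odot\Gamma_2+u_1\otimes u_1$, the four terms of (18) are
$$\rho[z^3]=|\Gamma_3|^2+\left(2\|S\|^2-(\operatorname{tr}S)^2\right)+9g_{00}^2g_{11}+g_{00}^4.$$
Modulo the derivatives of $g_{00}g_{12}$, $g_{01}g_{02}$, $g_{01}g_{11}$ and $g_{00}^2g_{01}$, this equals
$$g_{33}+10g_{00}g_{22}+4g_{02}^2-11g_{11}^2-12g_{02}g_{11}+30g_{00}^2g_{11}+40g_{00}g_{01}^2+5g_{00}^4 .$$

Let $W$ be the traceless part of $(u\otimes u)_{xx}$ in $\mathbb R^3$. The same relations give
$$\|W\|^2\simeq2g_{00}g_{22}+\tfrac23g_{02}^2-\tfrac43g_{11}^2-\tfrac{20}3g_{02}g_{11},$$
$$\begin{aligned}\left|u_3-\tfrac{17}4g_{00}u_1-\tfrac32g_{01}u\right|^2\simeq{}& g_{33}+\tfrac{17}2g_{00}g_{22}+3g_{02}^2-10g_{11}^2-7g_{02}g_{11}\\&+\tfrac{289}{16}g_{00}^2g_{11}+15g_{00}g_{01}^2 .\end{aligned}$$
Consequently
$$\rho[z^3]\simeq\left|u_3-\tfrac{17}4g_{00}u_1-\tfrac32g_{01}u\right|^2+\tfrac34\|W\|^2+\tfrac12g_{02}^2+\tfrac{191}{16}|g_{00}u_1|^2+25|g_{01}u|^2+5g_{00}^4,$$
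which is a sum of squares. ∎

## 4. Conclusion

One operator supplies the Lax representation, the Lagrangian and the Hamiltonian of every real and complex mKdV flow. For these equations an energy is nonnegative exactly when it is a sum of squares.

With three or more real components, or with matrices of rank at least two, the nonnegative energies are still those with $f\ge0$. They are all sums of squares up to order four, and this fails from order six on.

Two questions remain open. Theorem 3 does not decide the individual energies $H_n$ for even $n\ge4$ and $N\ge3$. We also do not know whether the energies that fail to be sums of squares have polynomial densities that are pointwise nonnegative.
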